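# Stability and universal amplitude dynamics of nonlinearly coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study damped harmonic oscillators with distributed natural frequencies, coupled through a nonlinear function of their mean field. Cudmore and Holmes found a geometric test for the instability of the synchronised states and conjectured that it is exact for symmetric unimodal distributions. We show that it is exact for all couplings only when the distribution is Cauchy. Our main result holds for every distribution with a finite fifth moment, other than a point mass. A suitable polynomial coupling then reproduces any orientation-preserving diffeomorphism of a disc into its interior, to any accuracy, as a first return map. Stable tori and robust strange attractors therefore occur for Gaussian and uniform frequencies of every width, and for every finite population with at least two distinct frequencies. We also give a class of couplings for which the test is exact and all bounded solutions approach synchrony or rest.

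> Mechanical resonators that share an optical cavity behave as linear oscillators driven by a nonlinear function of their average. If their frequencies are identical or Cauchy distributed, the amplitude of that average obeys a single first-order equation. It has been suggested that other single-peaked distributions behave in much the same way. We prove that they do not: any Gaussian spread, however small, allows the collective amplitude to imitate an arbitrary planar map.

## I. Introduction

Whether a population of oscillators acts collectively depends on the coupling and on the spread of natural frequencies [1]. For limit-cycle oscillators with linear mean-field coupling, the spread enters through an integral transform of the distribution, the dispersion function [2,3]. Cauchy distributed frequencies make such calculations tractable, but in some models they give atypical answers [4].

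Cudmore and Holmes [5] considered linear oscillators with a nonlinear mean-field coupling. They located the synchronised states, derived their characteristic equation, and proved that a state is unstable when a certain inner product is positive. For symmetric unimodal distributions they conjectured that:

1. the inner-product condition is also necessary for instability;
2. complex eigenvalues never decide stability;
3. there are consequently no Hopf bifurcations to stable tori.

We know of no later work that settles these conjectures.

The aim of this paper is to find out how much the distribution restricts the dynamics. The first two conjectures fail for every symmetric unimodal distribution except the Cauchy. The third fails for every such distribution with a finite fifth moment. Our main result, Theorem 4, goes well beyond these counterexamples: arbitrary planar dynamics occurs on an open set of initial states.

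Realising a map as a chain of small pieces goes back to Ruelle and Takens [6]. It was developed by Turaev [7] and by Berger, Gourmelon and Helfter [8]. We use that idea, Turaev's decomposition into simple maps, and the sensitivity of grazing orbits familiar from impact oscillators [9]. The perturbations in [6–8] may be arbitrary functions on phase space. Here the linear part is prescribed, the phase space may be infinite dimensional, and the only freedom is one function of one real variable.

Section II describes the model and Section III its synchronised states. Section IV characterises the Cauchy distribution and Section V treats unimodal distributions. Section VI contains the main result and Section VII a discussion. The longer proofs are in the appendices.

## II. Background

### A. Physical Motivation

The model comes from amplitude equations for nanomechanical resonators in a driven cavity, derived by Holmes, Meaney and Milburn [10]. The coupling there is a series of Bessel functions whose shape changes with the drive, so we follow [5] in treating it as a free function. Toroidal motion was seen numerically for two groups of resonators [10], and routes to chaos in multimode optomechanical devices are being studied experimentally [11].

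### B. Model

Let $G$ be the distribution of frequencies and write $\langle u\rangle=\int u\,dG$. The complex amplitude $u(\omega,t)$ satisfies

$$\dot u=-(1-i\omega)u+zF(|z|),\qquad z=\langle u\rangle ,\tag{1}$$

where the coupling function $F$ is smooth and complex valued. A finite population corresponds to $G=n^{-1}\sum_j\delta_{\omega_j}$. We use the spaces $H=L^2(G)$ and $H^1=\{u\in H:\omega u\in H\}$, with norms $\|\cdot\|$ and $\|\cdot\|_1$. When $G$ has finite variance, data in $H^1$ give classical solutions.

The dispersion function and its reciprocal are

$$f(\mu)=\langle(\mu-i\omega)^{-1}\rangle,\qquad h=1/f,\qquad \operatorname{Re}\mu>0 .$$

The Cauchy–Schwarz inequality gives $\operatorname{Re}h(\mu)\ge\operatorname{Re}\mu$, strictly unless $G$ is a point mass. By dominated convergence, $h(\mu+\lambda)/\lambda\to1$ as $\lambda\to+\infty$, and $|h(\mu)|\to\infty$ as $|\mu|\to\infty$ in $\operatorname{Re}\mu\ge1$. We call $\Omega\mapsto h(1+i\Omega)$ the *dispersion curve*.

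## III. Fixed States and Stability

We recall the results of [5]. A synchronised state of amplitude $r>0$ and frequency $\Omega$ has the form

$$u=re^{i\Omega t}v_0,\qquad v_0=\frac{p}{\mu-i\omega},\qquad \mu=1+i\Omega,\qquad p=F(r)=h(\mu).$$

Define its *slope* $\beta=rF'(r)$. In the rotating frame the linearisation is

$$LU=-(\mu-i\omega)U+p\langle U\rangle+\beta\operatorname{Re}\langle U\rangle .$$

Put $A(\lambda)=h(\mu+\lambda)-p$, and for any function write $A^*(\lambda)=\overline{A(\bar\lambda)}$. The operator $L$ is a finite-rank perturbation of a multiplication operator, with perturbation determinant $\phi(\lambda)/[(A+p)(A^*+\bar p)]$, where

$$\phi(\lambda)=AA^*-\tfrac12(\bar\beta A+\beta A^*).\tag{2}$$

Its eigenvalues in $\operatorname{Re}\lambda>-1$ are therefore the zeros of $\phi$, with the same multiplicities [12, Ch. IV §6].

Rotational symmetry gives a zero at the origin. We call the state *stable* if that zero is simple and there is no other zero with $\operatorname{Re}\lambda\ge0$. We call it *unstable* if some zero has positive real part. Since $\phi'(0)=-\operatorname{Re}(\beta\overline{h'(\mu)})$ and $\phi(+\infty)=+\infty$, the state is unstable whenever

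$$\operatorname{Re}\big(\beta\,\overline{h'(\mu)}\big)>0.\tag{3}$$

This is the test of [5]. We call it *exact* when the reverse strict inequality implies stability.

## IV. Cauchy Distributed Frequencies

For a Cauchy distribution of centre $\omega_0$ and width $\sigma_0\ge0$, with point masses included as $\sigma_0=0$, we have $h(\mu)=\mu+\sigma_0-i\omega_0$. Then $\phi=\lambda(\lambda-\operatorname{Re}\beta)$ and the test is exact. Moreover, a solution that is bounded for all $t\in\mathbb R$ satisfies $\dot z=(F(|z|)-1-\sigma_0+i\omega_0)z$, so its amplitude is monotone.

**Theorem 1.** *The test (3) is exact for all couplings if and only if $G$ is Cauchy. For any other $G$, and every $\Omega$ outside a discrete set, there is a $\beta$ with $\operatorname{Re}(\beta\overline{h'(\mu)})<0$ such that the state of slope $\kappa\beta$ has two positive eigenvalues for all large $\kappa>0$.*

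*Proof.* Suppose $\operatorname{Im}h'(1+i\Omega)$ vanishes identically. Then the nonnegative harmonic function $\operatorname{Re}(h(\mu)-\mu)$ equals a constant $\sigma_0$ on the line $\operatorname{Re}\mu=1$. By the Herglotz representation it equals $\sigma_0+c(\operatorname{Re}\mu-1)$ to the right of that line. Since $h(\mu)/\mu\to1$ along the real axis, $c=0$, and $G$ is Cauchy.

Otherwise $\operatorname{Im}h'(1+i\Omega)$ has isolated zeros. Away from them we can choose $\beta$ with

$$\operatorname{Re}\beta>0>\operatorname{Re}\big(\beta\overline{h'(\mu)}\big).$$

For real $\lambda$ and slope $\kappa\beta$ we have $\phi=|A|^2-\kappa\operatorname{Re}(\bar\beta A)$, which is positive for small and for large $\lambda>0$. Since $A/\lambda\to1$, there is a $\lambda_1>0$ with $\operatorname{Re}(\bar\beta A(\lambda_1))>0$. For large $\kappa$ we get $\phi(\lambda_1)<0$, and hence two positive zeros. ∎

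## V. Uni-modal Distributions

For a symmetric unimodal density, $h$ is injective on the right half plane, and $\operatorname{Im}h(1+i\Omega)$ has the sign of $\Omega$. See [2] and [5, Appendix C].

### A. Loss of Stability

**Proposition 2.** *Let $G$ be symmetric, unimodal and not Cauchy, and take $\Omega,\beta$ as in Theorem 1. The state of slope $\kappa\beta$ is stable for small $\kappa>0$. For some larger $\kappa$ it is unstable and none of its unstable eigenvalues is real.*

*Proof.* The only zero of $A$ in $\operatorname{Re}\lambda\ge0$ is a simple one at the origin. Hence, uniformly in that half plane,

$$\frac{\phi}{AA^*}=1-\kappa\Big(\frac{c}{\lambda}+O(1)\Big),\qquad c=\operatorname{Re}\frac{\beta}{h'(\mu)}<0 .$$

The right side has positive real part for small $\kappa$, so the state is stable.

Let $\kappa_1>0$ be the infimum of the unstable values of $\kappa$, which is finite by Theorem 1. Zeros cannot arrive from infinity, because $|A|\to\infty$. They cannot pass through the origin, which is a simple zero for every $\kappa>0$. So as $\kappa\to\kappa_1$ the unstable zeros accumulate only at nonzero imaginary points. ∎

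### B. Couplings for Which the Test Is Exact

The first conjecture does hold under a geometric hypothesis, and it then has a global counterpart.

**Theorem 3.** *Let $G$ have finite variance. Suppose the line $p+e^{i\alpha}\mathbb R$, with $\cos\alpha>0$, meets the dispersion curve at exactly one value of $\Omega$, at the point $p$, and does so transversally.*

*(a) The test (3) is exact for states with $F(r)=p$ and slope in $e^{i\alpha}\mathbb R$.*

*(b) If $F$ takes all its values on the line, then every solution in $H^1$ with bounded mean field converges in $H$ to the set consisting of zero and the synchronised states.*

The proof, in Appendix A, follows Popov's method [13]. For a symmetric unimodal density of finite variance the real axis is such a line, so the theorem covers every real coupling function.

## VI. General Distributions

### A. Main Result

To remove the rotational symmetry, write $u=e^{i\theta}v$ with $r=\langle v\rangle>0$. Then $v$ lies in the real Hilbert space $X=\{v\in H:\operatorname{Im}\langle v\rangle=0\}$, and we put $X^1=X\cap H^1$. The *reduced flow* is

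$$\dot v=\mathcal N(v)-\frac{iv}{r}\operatorname{Im}\langle\mathcal N(v)\rangle,\qquad \mathcal N(v)=-(\mu-i\omega)v+rF(r).\tag{4}$$

The right side does not depend on the choice of $\Omega$ in $\mu=1+i\Omega$.

**Theorem 4.** *Let $\langle|\omega|^5\rangle<\infty$, with $G$ not a point mass. Let $\Pi$ be a smooth orientation-preserving diffeomorphism of the plane that maps a closed disc $K$ into its interior, and let $\varepsilon>0$ be small.*

*There are a coupling $F$, polynomial in $r^2$, and a hyperplane in $X^1$ with affine coordinates $(\xi,Y)$, where $\xi\in\mathbb R^2$ and $Y$ ranges over a closed subspace of $X^1$, with the following property. The reduced flow is transverse to*

$$\Sigma=\{\xi\in K,\ \|Y\|_1\le1\},$$

*and its first return map on $\Sigma$ is*

$$\mathcal P(\xi,Y)=\big(\Pi(\xi)+E_1(\xi,Y),\ E_2(\xi,Y)\big).$$

*Here $|E_1|+\|E_2\|_1\le\varepsilon$, and $(E_1,E_2)$ is $\varepsilon$-Lipschitz for the norm $|\xi|+\|Y\|$. The same holds for every coupling sufficiently $C^1$-close to $F$ on $[\frac12,\frac32]$.*

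The dimension two cannot be raised at this level of generality, since the reduced flow of two oscillators is three dimensional.

**Corollary 5.** *Let $G$ be as in Theorem 4, and let $\Lambda\subset\operatorname{int}K$ be a hyperbolic attractor of such a map $\Pi$. For some polynomial coupling, and all couplings near it, $\mathcal P$ has a compact invariant set on which it is topologically conjugate to $\Pi|_\Lambda$. The orbit of this set under (1) attracts, in the norm of $H$, a nonempty open subset of $H^1$.*

The proof is in Appendix E. A sink of $\Pi$ gives an attracting two-torus of (1) on which $|z|$ oscillates. Plykin's attractor [14] gives a transitive strange attractor with positive topological entropy.

We now prove Theorem 4. We first make $|z|$ oscillate weakly about a degenerate synchronised state. Fine structure in $F$, met only at the peaks and troughs of the oscillation, then delivers a prescribed sequence of impulses.

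### B. A Degenerate Synchronised State

Take $r=1$ and put

$$F(r)=p+\rho\,\Phi\Big(\frac{r-1}{\rho}\Big),\qquad v=v_0+\rho V,\qquad x=\langle V\rangle .$$

Let $\mathcal QU=U-iv_0\operatorname{Im}\langle U\rangle$ and $\mathcal L=\mathcal QL$. For a constant $b\in\mathbb C$ let $Bb=\mathcal Qb$, so that $Bb\in X^1$ and $\langle Bb\rangle=\operatorname{Re}b$. Equation (4) becomes

$$\dot V=\mathcal LV+B\big(\Phi(x)-\beta x\big)+\rho\,\mathcal R(V).\tag{5}$$

The functional $\langle\omega V\rangle$ is bounded on $H$. Hence for fixed $\Phi$ the remainder $\mathcal R$ is smooth on both $X$ and $X^1$, with derivatives bounded on bounded sets uniformly in small $\rho$.

Since $L(iv_0)=0$, the operator $\mathcal L$ is the one induced by $L$ on $H/\mathbb R\,iv_0\cong X$. It generates a strongly continuous group, and its eigenvalues in $\operatorname{Re}\lambda>-1$ are the zeros of $\phi(\lambda)/\lambda$. If $\dot U=LU$ and $U(0)=b$, then $Z=\langle U\rangle$ and $x=\operatorname{Re}Z$ have Laplace transforms related by $A\hat Z=\beta\hat x+b$. It follows that $\langle e^{t\mathcal L}Bb\rangle$ has transform

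$$\Theta_b(\lambda)=\frac{bA^*+\bar bA}{2\phi}.$$

**Lemma 6.** *There are $\Omega$, $\beta$ and $\nu>0$ such that:*

*(i) the zeros of $\phi(\lambda)/\lambda$ in $\operatorname{Re}\lambda\ge0$ are $0$ and $\pm i\nu$, all simple;*

*(ii) if $c_0(b)$ and $c_1(b)$ are the residues of $\Theta_b$ at $0$ and $i\nu$, then the real-linear map $b\mapsto(c_0(b),\operatorname{Re}c_1(b))$ is invertible, and $c_0(i)\neq0$.*

This is proved in Appendix B, and we fix these values from now on. A finite-rank perturbation of the generator leaves the essential growth bound at most $-1$. The standard decomposition of such semigroups [15, §§IV.2, V.3] gives $X=X_c\oplus X_s$, where $\dim X_c=3$ and $e^{t\mathcal L}$ decays exponentially on $X_s$ in both norms.

By (ii), all three neutral modes are visible in the mean field. So $X_c$ has a basis $q_0,q_1,q_2$, with coordinates $w_0,w_1,w_2$, such that

$$\langle e^{t\mathcal L}(w_0q_0+w_1q_1+w_2q_2)\rangle=w_0+w_1\sin\nu t+w_2\cos\nu t .$$

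We put $\xi=(\xi^+,\xi^-)=(w_1+w_0,\;w_1-w_0)$, and write $Y$ for the component in $X_s$.

Lemma 6 already disposes of the third conjecture. Replacing $\beta$ by $\beta+b$ multiplies $\phi$ by $1-\Theta_b$, which moves the roots $0$ and $i\nu$ by $c_0(b)$ and $c_1(b)$ to first order. By (ii) we can hold the real root negative while the complex pair crosses the axis transversally. Adding $b'(r-1)^3$ to $F$ changes the first Lyapunov coefficient on the centre manifold [16] by a positive multiple of $\operatorname{Re}c_1(b')$, with the residue taken at the crossing. The crossing can therefore be made supercritical, and it then creates a stable torus of (1).

### C. The Grazing Limit

The orbit $V^0(t)=e^{t\mathcal L}q_1$ has $x=\sin\nu t$. At the times $t_k=(k+\frac12)\pi/\nu$ it touches the level $\varsigma_k=(-1)^k$. For compactly supported smooth $\chi_\pm:\mathbb R\to\mathbb C$, take

$$\Phi(x)=\beta x+\sqrt\delta\sum_{\varsigma=\pm}\chi_\varsigma\Big(\frac{\varsigma x-1}{\delta}\Big),\qquad V=V^0+\delta W.\tag{6}$$

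Given $\chi$ and a sign $\varsigma$, define the impulse $I_\varsigma[\chi](y_-)$ by

$$\frac{dy}{ds}=\varsigma\operatorname{Re}\chi\big(y-\tfrac12\nu^2s^2\big),\quad y(-\infty)=y_-,\qquad I_\varsigma[\chi](y_-)=\int_{\mathbb R}\chi\big(y(s)-\tfrac12\nu^2s^2\big)\,ds.\tag{7}$$

Since $\chi$ is bounded with compact support, it acts only for a bounded range of $s$, and $I_\varsigma[\chi]$ is smooth.

Fix an even integer $N$ and let $T=N\pi/\nu$. The *impulsive system* is $\dot W=\mathcal LW$, with the jumps

$$W\mapsto W+B\,I_{\varsigma_k}[\chi_{\varsigma_k}]\big(\varsigma_k\langle W\rangle\big)\quad\text{at }t=t_k.\tag{8}$$

**Lemma 7.** *As $\delta\to0$, with $\rho=\rho(\delta)$ sufficiently small, the map $W(0)\mapsto W(T)$ of (5) converges to that of the impulsive system. The convergence is in $C^1$ on bounded sets, in both $X$ and $X^1$.*

*Proof.* For fixed $\delta$, Gronwall's inequality makes the effect of $\rho\mathcal R$ arbitrarily small in $C^1$, so we may take $\rho=0$. Near $t_k$ put $t=t_k+\sqrt\delta\,s$ and $\tilde W=e^{-(t-t_k)\mathcal L}W$. With $\varsigma=\varsigma_k$,

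$$\frac{d\tilde W}{ds}=e^{-\sqrt\delta s\mathcal L}B\,\chi_\varsigma\Big(\frac{\cos(\nu\sqrt\delta s)-1}{\delta}+\varsigma\langle e^{\sqrt\delta s\mathcal L}\tilde W\rangle\Big).$$

While $W$ stays in a bounded set, the forcing vanishes outside windows $|s|\le s_0$ around the $t_k$, with $s_0$ independent of $\delta$.

The vectors $e^{\tau\mathcal L}Bb$ are continuous in $\tau$ in both norms. The functional $\langle e^{\tau\mathcal L}\,\cdot\,\rangle$ is norm continuous, because the adjoint group on a Hilbert space is strongly continuous. So the right side converges in $C^1$, uniformly on bounded sets, to $B\chi_\varsigma(\varsigma\langle\tilde W\rangle-\frac12\nu^2s^2)$.

With $y=\varsigma\langle\tilde W\rangle$, the limit equation is (7) and its total effect is (8). Continuous dependence gives both the assumed bound on $W$ and the stated convergence. ∎

The linear part of $I_\varsigma$ is the Abel transform

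$$\mathcal A\chi(y)=\int_{\mathbb R}\chi\big(y-\tfrac12\nu^2s^2\big)\,ds .$$

Polar coordinates give $\mathcal A^2\chi(y)=2\pi\nu^{-2}\int_{-\infty}^y\chi$. Thus $\chi=(\nu^2/2\pi)\mathcal A\psi'$ solves $\mathcal A\chi=\psi$ whenever $\psi$ is smooth and vanishes near $-\infty$. Also, $\mathcal A\chi(y)$ depends only on $\chi$ to the left of $y$. So *on any bounded interval, $\mathcal A\chi$ can be prescribed freely using a compactly supported $\chi$.*

### D. Prescribing the Impulses

In (8) the same function acts at every peak. We remove this restriction by making successive peaks, and successive troughs, occur at different heights.

**Lemma 8.** *Let $N$ be even and large, and let $\chi_0,\dots,\chi_{N-1}$ be smooth with compact support. There is a $T$-periodic path $W^*$ in $X^1$, and for each small $\gamma>0$ a choice of $\chi_\pm$, with the following property. In the coordinate $U=(W-W^*)/\gamma$, the time-$T$ map of the impulsive system converges as $\gamma\to0$ to that of $\dot U=\mathcal LU$ with the jumps*

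$$U\mapsto U+B\,I_{\varsigma_k}[\chi_k]\big(\varsigma_k\langle U\rangle\big)\quad\text{at }t=t_k.\tag{9}$$

*The convergence is in $C^1$ on bounded sets, in both norms.*

The proof is in Appendix C.

Between jumps, the neutral coordinates of $e^{-t\mathcal L}U(t)$ are constant. In these coordinates, at time $t_k$,

$$\varsigma_k\langle U\rangle=\xi^{\varsigma_k}+\varsigma_k\langle Y\rangle ,$$

where $Y$ is the stable component of $U(t_k)$. A jump $Bb$ at $t_k$ adds $c_0(b)+2\operatorname{Re}(c_1(b)e^{i\nu(t-t_k)})$ to the neutral part of the mean field. It therefore changes $(w_0,w_1)$ by $(c_0(b),\,2\varsigma_k\operatorname{Re}c_1(b))$.

By Lemma 6(ii), the resulting change in $\xi$ is $C_{\varsigma_k}b$ for an invertible real-linear map $C_{\varsigma_k}:\mathbb C\to\mathbb R^2$. When $Y=0$, the jump (9) thus acts on $\xi$ as the *elementary map*

$$\xi\mapsto\xi+C_\varsigma I_\varsigma[\chi](\xi^\varsigma).$$

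**Lemma 9.** *Finite compositions of elementary maps approximate $\Pi$ in $C^1(K)$.*

*Proof.* We use a splitting argument of the kind in [7]. Let $\mathcal C$ be the closure of the set of compositions under $C^1$ convergence on compact sets. It is closed under composition. Let $\mathcal V$ consist of the smooth vector fields $a$ such that, on each compact set, some maps $g_s\in\mathcal C$ satisfy $g_s=\mathrm{id}+sa+o(s)$ in $C^1$ as $s\downarrow0$.

The set $\mathcal V$ is closed under sums and under local $C^1$ limits. By the convergence of Euler's method, $\mathcal C$ contains the forward flow of each complete field in $\mathcal V$.

We have $I_\varsigma[s\chi]=s\mathcal A\chi+O(s^2)$ in $C^1$ on bounded intervals. So $\mathcal V$ contains $\psi(\xi^+)$ and $\psi(\xi^-)$ for every smooth $\psi:\mathbb R\to\mathbb R^2$. In particular it contains all linear fields, and therefore $\mathcal C\supset GL_2^+(\mathbb R)$.

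Conjugating by linear maps shows that $\mathcal V$ contains $(\mathbf k\cdot\xi)^j\mathbf a$ for all vectors $\mathbf k,\mathbf a$ and all $j\ge0$. These fields span the polynomial fields, so $\mathcal V$ contains every smooth field.

Finally, $t^{-1}(\Pi(t\xi)-\Pi(0))+t\Pi(0)$ is an isotopy from $D\Pi(0)\in GL_2^+(\mathbb R)$ to $\Pi$. Hence $\Pi|_K$ is the time-one map of a compactly supported time-dependent field. It is therefore a $C^1$ limit of compositions of flows. ∎

### E. The Return Map

We complete the proof of Theorem 4 by making three choices in turn.

First choose finitely many elementary maps whose composition is close to $\Pi$ in $C^1(K)$.

Next assign their functions, in order, to indices $k$ of the appropriate parity. Place these indices at least $M$ apart and at least $M$ from $0$ and $N$, and set every other $\chi_k$ to zero. The stable component decays by a factor $O(e^{-cM})$ during each wait. So for large $M$, the $(\xi,Y)$ components of the time-$T$ map of (9) are as close as we wish to $(\Pi(\xi),0)$, in $C^1$ and in both norms.

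Finally choose $\gamma$, then $\delta$, then $\rho$, small enough for Lemmas 8 and 7 to apply. The same statement now holds for the time-$T$ map of (5), in the coordinate $U$ defined by

$$V=q_1+\delta W^*(0)+\delta\gamma U.\tag{10}$$

The remaining component $w_2$ of this map is bounded in $C^1$, uniformly in $\delta$.

Take the hyperplane to be $w_2(U)=0$. Appendix D shows that passing from the time-$T$ map to the first return map increases the errors only by a fixed factor and a term that vanishes with $\delta$. This gives the stated bounds.

A $C^1$-small change of $F$ on $[\frac12,\frac32]$ adds to (5) a term that is small in $C^1$ on both spaces, just like $\rho\mathcal R$. The bounds therefore persist. By Weierstrass' theorem we may take $F$ to be a polynomial in $r^2$. ∎

## VII. Discussion and Conclusions

The simple behaviour found in [5] for Cauchy distributed frequencies belongs to that distribution and is not a consequence of unimodality. For every other distribution, some synchronised states pass the inner-product test and are unstable. Under a fifth-moment condition, any spread of frequencies allows the collective dynamics to approximate an arbitrary planar map. Simple dynamics can instead be guaranteed through the coupling, for example by confining its values to a line that crosses the dispersion curve once.

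The couplings in Theorem 4 depend on $G$ and vary rapidly over a narrow range of amplitudes. We do not claim that the particular Bessel series of [10] has these attractors. We have also not determined whether the moment condition can be replaced by the sole requirement that $G$ is not Cauchy.

## Appendix A: Proof of Theorem 3

Let $\tilde\omega=\omega-\langle\omega\rangle$, and let $J$ be the compression of multiplication by $\omega$ to the functions of mean zero. It is self-adjoint because $\omega\in H$. Taking a Schur complement gives

$$h(\mu)=\mu-i\langle\omega\rangle+\langle\tilde\omega q\rangle,\qquad q=(\mu-iJ)^{-1}\tilde\omega,\qquad v_0=1+iq .$$

In the frame rotating at $\Omega$, write $u=zv_0+y$ with $\langle y\rangle=0$. Then

$$\dot z=z\big(F(|z|)-p\big)+i\langle\tilde\omega y\rangle,\qquad \dot y=-(\mu-iJ)y-iq\dot z.\tag{A1}$$

Eliminating $y$ gives

$$\dot z-k*\dot z=z\big(F(|z|)-p\big)+O(e^{-t}),\qquad k(t)=\langle\tilde\omega\,e^{-(\mu-iJ)t}q\rangle=O(e^{-t}).$$

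By the resolvent identity, the Laplace transform of $k$ is $m(\lambda)=1-A(\lambda)/\lambda$. For real $\nu$,

$$\operatorname{Re}\big[e^{-i\alpha}(1-m(i\nu))\big]=\nu^{-1}\operatorname{Im}\big[e^{-i\alpha}\big(h(\mu+i\nu)-p\big)\big].$$

By hypothesis this never vanishes, including at $\nu=0$, and it tends to $\cos\alpha$ at infinity. It is therefore at least some $c>0$. Since $m$ is bounded and analytic, the same bound holds throughout $\operatorname{Re}\lambda\ge0$.

(a) Let $\beta=\kappa e^{i\alpha}$ and $w=e^{i\alpha}/(1-m)$, so that $\operatorname{Re}w>0$. The inner product in (3) has the sign of $\kappa$. For $\kappa<0$, the function

$$\frac{\lambda\phi}{AA^*}=\lambda-\frac\kappa2(w+w^*)$$

has positive real part on $\operatorname{Re}\lambda\ge0$. The state is therefore stable.

(b) Write $F=p+e^{i\alpha}\psi$ with $\psi$ real, and let $\Psi(r)=\int_0^rs\psi(s)\,ds$. Multiply the equation for $\dot z$ by $e^{-i\alpha}\overline{\dot z}$, take real parts and integrate. Plancherel's theorem, applied to $\dot z$ cut off to $[0,t]$, gives

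$$c\int_0^t|\dot z|^2\le\Psi(|z(t)|)-\Psi(|z(0)|)+C\Big(\int_0^t|\dot z|^2\Big)^{1/2}.$$

Since $z$ is bounded, $\dot z\in L^2(0,\infty)$. By (A1), $\|y\|$ is square integrable and tends to zero, and $\dot z$ is bounded. So $z\psi(|z|)$ is square integrable and Lipschitz in time, and it tends to zero. As $u=zv_0+y$, the claim follows. ∎

## Appendix B: Proof of Lemma 6

### 1. Expansion of the dispersion function

Translating the frequencies only adds an imaginary constant to $F$. Take the mean to be zero and let $\sigma^2>0$ be the variance. Uniformly as $|\zeta|\to\infty$ in $\operatorname{Re}\zeta\ge\frac12$,

$$f(\zeta)=\sum_{j=0}^4\frac{\langle(i\omega)^j\rangle}{\zeta^{j+1}}+\frac1{\zeta^5}\Big\langle\frac{(i\omega)^5}{\zeta-i\omega}\Big\rangle ,$$

and the last average tends to zero by dominated convergence. Thus

$$h=\zeta+\sigma^2\zeta^{-1}+i\langle\omega^3\rangle\zeta^{-2}+c\,\zeta^{-3}+o(|\zeta|^{-3}).$$

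A further translation, by $\langle\omega^3\rangle/\sigma^2$, removes the $\zeta^{-2}$ term. Using Cauchy's estimates for the derivatives, we obtain on $\operatorname{Re}\zeta\ge1$

$$h=\zeta+i\omega_1+\eta,\qquad \eta=\frac{\sigma^2}{\zeta}+\eta_1,\qquad \eta_1=O(|\zeta|^{-3}),\qquad \eta_1',\eta_1''=o(|\zeta|^{-3}),\tag{B1}$$

with $\omega_1$ real. The function $\eta$ is bounded and has positive real part. Since $\zeta\eta\to\sigma^2$, it satisfies $|\eta(\zeta)|\ge c'/|\zeta|$ for some $c'>0$.

Let $\Omega\to+\infty$. For $\operatorname{Re}\lambda\ge0$ put $\zeta=\mu+\lambda$ and

$$m=-\frac{\eta(\zeta)-\eta(\mu)}{\lambda},\qquad m_1=\frac{\eta(\zeta)-\eta(\mu)-\lambda\eta'(\mu)}{\lambda^2},\qquad R=\frac{m_1}{1-m}.$$

Then $A=\lambda(1-m)$. Treating $|\lambda|\le\Omega/2$ and $|\lambda|\ge\Omega/2$ separately shows that $m=O(1/\Omega)$ uniformly.

We choose $\beta=i\kappa h'(\mu)$ with $\kappa$ real. Since $h'(\mu)/A=1/\lambda-R$, equation (2) becomes

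$$\phi=AA^*(1-\kappa P),\qquad P=\frac{R-R^*}{2i}.\tag{B2}$$

The term $\sigma^2/\zeta$ of $\eta$ contributes $\sigma^2/(\mu^2\zeta)$ to $m_1$. Replacing $R$ by this contribution turns $P$ into

$$P_0=\frac{\sigma^2\Omega}{(1+\Omega^2)^2}\cdot\frac{\Omega^2-3-2\lambda}{(1+\lambda)^2+\Omega^2}.$$

### 2. Three estimates

Put $\ell=\lambda/\Omega$ and fix $0<\vartheta\le\frac14$.

*(a) The region where $|\ell-i|\ge\vartheta$ and $|\ell+i|\ge\vartheta$.* Here $m=O(\Omega^{-2})$. The contribution of $\eta_1$ to $m_1$ is $o(\Omega^{-3})$, by Taylor's formula when $|\ell|\le\frac12$ and directly otherwise. Hence, uniformly,

$$\Omega^3\sigma^{-2}P\to\frac1{1+\ell^2}.$$

*(b) The half discs $|\ell\mp i\sqrt2|\le\frac1{10}$.* Here $|\lambda|$ and $|\zeta|$ are comparable to $\Omega$. The contribution of $\eta_1$ to $m_1$ is

$$\frac{\eta_1(\zeta)-\eta_1(\mu)}{\lambda^2}-\frac{\eta_1'(\mu)}{\lambda}=o(\Omega^{-4}),$$

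and its derivative is $o(\Omega^{-5})$. Also $R-m_1=O(\Omega^{-5})$, with derivative $O(\Omega^{-6})$. So $P-P_0=o(\Omega^{-4})$ and $P'-P_0'=o(\Omega^{-5})$. From the formula for $P_0$ we obtain

$$\frac{\Omega^4}{\sigma^2}P'\to\frac{-2\ell}{(1+\ell^2)^2},\qquad \frac{\Omega^4}{\sigma^2}\operatorname{Im}P(iy\Omega)\to\frac{2y(y^2-2)}{(y^2-1)^2}.\tag{B3}$$

The first limit is uniform, and the second holds in $C^1$ for real $y$ near $\sqrt2$.

*(c) The half disc $|\ell+i|\le\vartheta$.* Here $|\zeta|\le2\vartheta\Omega$, so $|\eta(\zeta)|\ge c'/(2\vartheta\Omega)$. We have $m_1=(\eta(\zeta)+O(\Omega^{-1}))/\lambda^2$ and $R^*=O(\Omega^{-3})$, with constants independent of $\vartheta$. For a sufficiently small fixed $\vartheta$ this gives $|P|>2\sigma^2\Omega^{-3}$. By symmetry the same holds on $|\ell-i|\le\vartheta$.

### 3. Roots and residues

By (B3), $\operatorname{Im}P(i\nu)$ has a simple zero at some $\nu=(\sqrt2+o(1))\Omega$. Simplicity means that $\operatorname{Re}P'(i\nu)\ne0$. By (a), $P(i\nu)=-\sigma^2\Omega^{-3}(1+o(1))$. Set $\kappa=1/P(i\nu)$.

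By (c) and (a), every solution of $\kappa P=1$ in $\operatorname{Re}\lambda\ge0$ has $\ell=\pm i\sqrt2+o(1)$. On small half discs about these points, (B3) shows that $P'$ is close to a nonzero constant, so $P$ is injective there. The only solutions are therefore $\pm i\nu$, and they are simple. The factor $AA^*$ in (B2) has only a double zero at the origin, which proves (i).

The residue at the origin is

$$c_0(b)=\frac{\operatorname{Re}(b/h'(\mu))}{1-\kappa P(0)}.$$

This is a nonzero functional of $b$, and its kernel is spanned by $b=ih'(\mu)$. For that $b$ we have $\Theta_b=P/(1-\kappa P)$. Hence $c_1(b)=-P(i\nu)^2/P'(i\nu)$, which has nonzero real part. The map in (ii) is therefore invertible.

Finally, (B1) gives $\operatorname{Im}h'(\mu)=2\sigma^2\Omega^{-3}(1+o(1))$, so $c_0(i)\ne0$. ∎

## Appendix C: Proof of Lemma 8

Let $S=e^{\pi\mathcal L/\nu}$ and $\mathbf b=B(i)$, so that $\langle\mathbf b\rangle=0$. The spectrum of $S$ meets the unit circle only at $\pm1$. So the linear flow with jumps $d_k\mathbf b$ at $t_k$, where $d_k=\cos(2\pi k/N+\theta_0)$, has a $T$-periodic solution $W^*$ in $X^1$. It satisfies

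$$\langle W^*(t_k)\rangle=\operatorname{Re}\big[e^{i(2\pi k/N+\theta_0)}\,\mathcal G(e^{2\pi i/N})\big],\qquad \mathcal G(\zeta)=\langle(\zeta-S)^{-1}S\mathbf b\rangle ,$$

where $\mathcal G$ is computed in the complexification of $X$.

The function $\mathcal G$ has a pole at $1$ with residue $c_0(i)\ne0$. Hence $\mathcal G(e^{2\pi i/N})\neq0$ for large $N$. For all but finitely many $\theta_0$ modulo $2\pi$, the $N$ values above are then distinct. In particular the levels $y_k=\varsigma_k\langle W^*(t_k)\rangle$ of each parity are distinct.

By Abel inversion, choose real compactly supported $a_\pm$ such that $\mathcal Aa_{\varsigma_k}$ equals the constant $d_k$ near $y_k$. Put

$$\chi_\varsigma(y)=ia_\varsigma(y)+\sqrt\gamma\sum_{j:\,\varsigma_j=\varsigma}\chi_j\Big(\frac{y-y_j}{\gamma}\Big).$$

It suffices to prove, for $\varsigma=\varsigma_k$ and in $C^1$ on bounded sets of $\hat y_-$, that

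$$\gamma^{-1}\big\{I_\varsigma[\chi_\varsigma](y_k+\gamma\hat y_-)-id_k\big\}\to I_\varsigma[\chi_k](\hat y_-).\tag{C1}$$

Substitute $y=y_k+\gamma\hat y(s)$ in (7). The term $ia_\varsigma$ does not enter the equation for $\hat y$. The $j$th term enters that equation, and the left side of (C1), through

$$\gamma^{-1/2}\chi_j\Big(\frac{y_k-y_j-\frac12\nu^2s^2}{\gamma}+\hat y\Big).$$

While $\hat y$ is bounded there are three cases.

- If $y_j>y_k$, the term vanishes for small $\gamma$.
- If $y_j<y_k$, it is supported on $s$-intervals of total length $O(\gamma)$, away from $s=0$. Its effect is $O(\sqrt\gamma)$, together with the derivative in $\hat y_-$.
- If $j=k$, it gives exactly (7) for $\chi_k$, in the variable $s/\sqrt\gamma$.

These terms therefore produce the right side of (C1). They also show that $\hat y(s)$ and $\partial\hat y(s)/\partial\hat y_-$ stay bounded. For $s<0$ and $s>0$, $\hat y(s)$ converges in $C^1$ to limits $\hat y_-$ and $\hat y_+$ that do not depend on $s$.

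By dominated convergence, the remaining contribution to (C1) is

$$\frac i\gamma\int\Big[a_\varsigma\big(y_k-\tfrac12\nu^2s^2+\gamma\hat y\big)-a_\varsigma\big(y_k-\tfrac12\nu^2s^2\big)\Big]ds\ \to\ \frac i2(\hat y_-+\hat y_+)\,(\mathcal Aa_\varsigma)'(y_k)=0 .$$

The same argument applies to its derivative in $\hat y_-$. ∎

## Appendix D: From the Time-$T$ Map to the Return Map

Fix $\gamma$ and let $\delta\to0$, with $\rho$ negligible as before. Near $t=0$ and $t=T$ the functions $\chi_\pm$ do not act, and $V=q_1+O(\delta)$ in $X^1$. Hence

$$\dot V=\nu q_2+O(\delta)\quad\text{in }X.\tag{D1}$$

The flow is therefore transverse to $\Sigma$. Each orbit from $\Sigma$ meets the hyperplane $w_2(U)=0$ at a time $T+\tau$ with $\tau=O(\delta\gamma)$.

*Values.* By (10) and (D1), $\xi$ changes by $O(\delta)$ during the extra time $\tau$. The stable component becomes

$$Y(T+\tau)=e^{\tau\mathcal L}Y(T)+\gamma^{-1}(e^{\tau\mathcal L}-1)W^*_s(0)+o(1),$$

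where $W_s^*$ is the stable component of $W^*$. The middle term tends to zero in $X^1$ by strong continuity. So $\|Y(T+\tau)\|_1\le C\|Y(T)\|_1+o(1)$, with $C$ depending only on $\mathcal L$.

*Lipschitz bounds.* Let $\varphi^t$ denote the flow. Along a line segment in $\Sigma$ the initial data lie in $X^1$. The solution is thus jointly $C^1$ in time and in the segment parameter, with values in $X$. The derivative of $\mathcal P$ along the segment is given by the operator

$$\Big(1-\frac{\dot V\,w_2(\cdot)}{w_2(\dot V)}\Big)D\varphi^{T+\tau}=\big(1-q_2w_2(\cdot)\big)e^{\tau\mathcal L}D\varphi^T+o(1),$$

where the error is measured in the operator norm of $X$.

The group $e^{\tau\mathcal L}$ tends to the identity on $X_c$ and is bounded by $C$ on $X_s$. So the bounds on the $(\xi,Y)$ components of $D\varphi^T$ carry over. Integrating along segments of the convex set $\Sigma$ gives the Lipschitz bound.

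*First return.* Earlier crossings of the hyperplane near $q_1$ occur at times $2\pi j/\nu+O(\delta)$ with $0<2j<N$. At such a crossing,

$$\langle e^{t_0\mathcal L}V\rangle=1+\delta\big(y_{2j}+O(\gamma)+o(1)\big).$$

On $\Sigma$ the same quantity is $1+\delta(y_0+O(\gamma))$. The levels are distinct, so for small $\gamma$ these crossings miss $\Sigma$. ∎

## Appendix E: Proof of Corollary 5

We adapt the usual proof of structural stability [17, Ch. 18]. Let $K_0\subset\operatorname{int}K$ be a compact trapping neighbourhood with $\bigcap_{n\ge0}\Pi^n(K_0)=\Lambda$. Let $\mathcal B=\{\|Y\|_1\le1\}$, which is complete for $\|\cdot\|$. For small $\varepsilon$, $\mathcal P$ maps $K_0\times\mathcal B$ into itself.

Given a sequence $\boldsymbol\xi=(\xi_n)_{n\in\mathbb Z}$ in $K$, the recursion $Y_{n+1}=E_2(\xi_n,Y_n)$ is a contraction and has a unique solution in $\mathcal B^{\mathbb Z}$. This solution depends continuously on $\boldsymbol\xi$ in the product topology, and is $2\varepsilon$-Lipschitz in the supremum norm. Complete orbits of $\mathcal P$ therefore correspond to solutions of

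$$\xi_{n+1}=\Pi(\xi_n)+\mathcal E_n(\boldsymbol\xi),\tag{E1}$$

where $\mathcal E$ commutes with the shift, is bounded by $\varepsilon$, and is $2\varepsilon$-Lipschitz on $\ell^\infty$.

For each orbit $(x_n)$ in $\Lambda$, hyperbolicity makes the operator $(e_n)\mapsto(e_{n+1}-D\Pi(x_n)e_n)$ invertible on $\ell^\infty$, with a uniform bound on the inverse. The contraction principle then gives exactly one solution of (E1) within a small fixed distance of $(x_n)$.

Conversely, a solution of (E1) in $K_0$ is a complete $\varepsilon$-pseudo-orbit, and so lies near $\Lambda$. By the shadowing lemma and expansiveness, it is shadowed by exactly one orbit of $\Lambda$.

This bijection commutes with the shift and has a closed graph, so by compactness it is a homeomorphism. Since $\mathcal P$ is injective, the points of complete orbits form a compact set on which $\mathcal P$ is conjugate to $\Pi|_\Lambda$.

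Along any forward orbit in $K_0\times\mathcal B$, the influence of $Y_0$ on the recursion for $Y_n$ decays exponentially. Every limit of shifts of the orbit is therefore a complete orbit, and the orbit converges to this compact set. By transversality, the states whose orbits cross the interior of $K_0\times\mathcal B$ form an open subset of $H^1$. ∎
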